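\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\by}{\boldsymbol{y}}

\begin{document}

\title{A Short Proof of the Asymptotic Error Bounds for Recursive Maximum Likelihood Estimation in Non-Linear State-Space Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parameter of a non-linear state-space model can be estimated online by gradient ascent along a particle estimate of the score. Tadi\'c and Doucet bounded the almost sure asymptotic error of this algorithm in terms of the number $N$ of particles. We give a short, self-contained proof of all parts of their theorem. It rests on one contraction estimate for complex log-likelihood functions. Through Cauchy's inequalities, this estimate gives the regularity of the log-likelihood rate, the stability of the score and the $1/N$ bound on the particle bias. The noise is handled by conditioning on the past at a fixed lag. No Poisson equation or ergodicity of the particle system is needed, and one of the step-size conditions is removed.
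\end{abstract}

\section{Introduction}

In a state-space model, a Markov chain is seen only through noisy measurements. When the measurements arrive as a long stream, it is natural to correct the estimate of the model parameter after each of them, using the gradient of the latest predictive log-likelihood. This procedure is called recursive maximum likelihood estimation (see \cite{cmr} for background). For non-linear models the gradient has to be simulated. Poyiadjis, Doucet and Singh \cite{pds} introduced a particle method for this purpose. Its time-uniform stability at a fixed parameter was proved in \cite{dds}, and a variant of linear cost was developed in \cite{ow}.

With finitely many particles the simulated gradient is biased, so the estimates can only be expected to settle near the stationary points of the log-likelihood rate. Tadi\'c and Doucet \cite[Theorem II.1]{td} proved that they do, and bounded the error in terms of the number of particles. To our knowledge, theirs is the only earlier proof. It establishes the geometric ergodicity of the particle system and constructs a Lipschitz solution of the associated Poisson equation. It also draws on separate papers for the stability of the filter derivatives and the smoothness of the rate \cite{td05}, \cite{tdhigh}, the analyticity of the rate \cite{tdanal}, the particle bias \cite{tdbias}, and the behavior of biased gradient search \cite{tdsgd}.

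We prove the same theorem without using any of these results. There are two main simplifications. First, we never differentiate the filter recursion. We let the logarithm of the model kernel vary in a complex Banach space and estimate only log-likelihoods. The estimates for scores, including the one for the particle bias, then follow from Cauchy's inequalities. Second, we compare the algorithm directly with the exact score over a window of fixed length. Since the theorem tolerates an error of order $1/N$, the past beyond a suitable window can be ignored, and the limiting behavior of the particle system never has to be identified. Apart from textbook analysis and probability, we quote only Yomdin's estimate for polynomials and the {\L}ojasiewicz inequalities. These underlie the original proof too, and are stated in Appendix~1.

Several of the ingredients have precedents. Complex perturbations of positive kernels were used by Ruelle \cite{ruelle}, Rugh \cite{rugh} and Dubois \cite{dubois}, and for hidden Markov models in \cite{hm}, \cite{hmp}, \cite{tdanal}. Lemma~\ref{l:contr} is an elementary contraction result of this kind. Telescoping a particle error over generations is standard \cite{dg}, and was applied to the filter derivative in \cite{dds}, \cite{tdbias}. The representation of the weights by a function is taken from \cite{dds}, and our bound on the weights is the Dobrushin argument of \cite{td}. Conditioning at a lag is a familiar device in stochastic approximation \cite{duchi}, \cite{ky}. Section~\ref{s:flow} reproves the part of \cite{tdsgd} that we need, with the same geometric tools. Its chain-recurrence argument is in the spirit of \cite{benaim}, \cite{bhs}, and its level-crossing argument is a smooth version of one in \cite[Section 3.1]{blmp}.

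Section~\ref{s:main} describes the model and the algorithm and states the theorem. Section~\ref{s:ex} contains an example. The proof occupies Sections~\ref{s:rate} -- \ref{s:proof}.

\section{Main Results}\label{s:main}

\subsection{State-Space Models and Parameter Estimation}

Let $\X\subseteq\mathbb{R}^{d_x}$ and $\Y\subseteq\mathbb{R}^{d_y}$ be Borel sets. The true system is a Markov chain $\{(X_n,Y_n)\}_{n\geq0}$ on $\X\times\Y$ which moves from $(x,y)$ according to $P(x,dx')P_Y(x',dy')$. Only $\{Y_n\}_{n\geq 0}$ is observed. We write $E_{x,y}$ for the expectation when this chain starts at $(x,y)$.

The candidate models are indexed by an open set $\Theta\subseteq\mathbb{R}^d$. Model $\theta$ has a Borel transition density $p_\theta(x'|x)$ with respect to a measure $\mu$ on $\X$, and a Borel observation density $q_\theta(y|x)$ with respect to a measure $\nu$ on $\Y$. The true system need not be one of the candidates. For a probability measure $\lambda$ on $\X$, let
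\begin{align*}
q_\theta^n(y_{1:n}|\lambda)=\int\!\cdots\!\int&\prod_{k=1}^n q_\theta(y_k|x_k)p_\theta(x_k|x_{k-1})\\
&\cdot\mu(dx_n)\cdots\mu(dx_1)\lambda(dx_0).
\end{align*}
The function to be maximized is the log-likelihood rate
\[
l(\theta)=\lim_{n\to\infty}\frac1n E\log q_\theta^n(Y_{1:n}|\lambda).
\]
Lemma~\ref{l:rate} shows that the limit exists and is the same for all $\lambda$.

\subsection{Recursive Maximum Likelihood Algorithm}

Put $r_\theta(x'|y,x)=q_\theta(y|x)p_\theta(x'|x)$, and let $\nabla$ denote the gradient in $\theta$. The algorithm of \cite{pds} has step-sizes $\alpha_n>0$. At time $n$, it holds an estimate $\theta_n$, particles $\hat X_{n,i}\in\X$ and weights $W_{n,i}\in\mathbb{R}^d$, where $1\leq i\leq N$. The next particles are drawn from
\begin{align}\label{e:sample}
\bar\xi_{n+1}(dx)=\frac{\sum_j r_{\theta_n}(x|Y_n,\hat X_{n,j})}{\sum_j q_{\theta_n}(Y_n|\hat X_{n,j})}\,\mu(dx).
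\end{align}
Their weights are $W_{n+1,i}=w_{n+1}(\hat X_{n+1,i})$, where
\begin{align}\label{e:w}
w_{n+1}(x)={}&\frac{\sum_j r_{\theta_n}(x|Y_n,\hat X_{n,j})W_{n,j}}{\sum_j r_{\theta_n}(x|Y_n,\hat X_{n,j})}\nonumber\\
&+\frac{\sum_j\nabla r_{\theta_n}(x|Y_n,\hat X_{n,j})}{\sum_j r_{\theta_n}(x|Y_n,\hat X_{n,j})}.
\end{align}
The estimate is updated by $\theta_{n+1}=\theta_n+\alpha_nH_n$, where
\begin{align}\label{e:H}
H_n={}&\frac{\sum_i q_{\theta_n}(Y_{n+1}|\hat X_{n+1,i})W_{n+1,i}}{\sum_i q_{\theta_n}(Y_{n+1}|\hat X_{n+1,i})}-\frac1N\sum_iW_{n+1,i}\nonumber\\
&+\frac{\sum_i\nabla q_{\theta_n}(Y_{n+1}|\hat X_{n+1,i})}{\sum_i q_{\theta_n}(Y_{n+1}|\hat X_{n+1,i})}.
\end{align}

Let $\F_n$ be generated by the initial conditions and by the states, observations and particles up to time $n$. Given $\F_n$, the sequence $\{(X_k,Y_k)\}_{k>n}$ evolves as the true system started from $(X_n,Y_n)$, while $\hat X_{n+1,1},\dots,\hat X_{n+1,N}$ are i.i.d.\ with law $\bar\xi_{n+1}$ and independent of that sequence. The algorithm stops if $\theta_n$ leaves $\Theta$.

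\subsection{Convergence Results}

Assumptions \ref{a3} -- \ref{a6} are imposed for every compact set $Q\subset\Theta$. Their bounds are uniform in $x,x'\in\X$ and $y\in\Y$, and $f_\theta$ stands for either $p_\theta(x'|x)$ or $q_\theta(y|x)$.

\begin{assumption}\label{a1}
$\sum_n\alpha_n=\infty$ and $\sum_n\alpha_n^2<\infty$.
\end{assumption}

\begin{assumption}\label{a2}
There are a probability measure $P^\infty$ and constants $K_0<\infty$, $\rho_0\in(0,1)$ such that $|P^n(x,A)-P^\infty(A)|\leq K_0\rho_0^n$ for all $x$, $n$ and Borel sets $A$.
\end{assumption}

\begin{assumption}\label{a3}
There is $\varepsilon_Q\in(0,1)$ such that $\varepsilon_Q\leq f_\theta\leq1/\varepsilon_Q$ for $\theta\in Q$.
\end{assumption}

\begin{assumption}\label{a4}
$f_\theta$ is differentiable in $\theta$. On $Q$, both $f_\theta$ and $\nabla f_\theta$ are bounded and Lipschitz in $\theta$.
\end{assumption}

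\begin{assumption}\label{a5}
For an integer $p>d$, $f_\theta$ is $p$ times differentiable in $\theta$, and its partial derivatives of order at most $p$ are bounded on $Q$.
\end{assumption}

\begin{assumption}\label{a6}
$f_\theta$ is real-analytic in $\theta$. For some $\delta_Q>0$, it has a bounded holomorphic continuation to the $\delta_Q$-neighborhood of $Q$ in $\mathbb{C}^d$.
\end{assumption}

The assumptions of \cite{td} imply these. They also include $\sum_n|\alpha_n-\alpha_{n+1}|<\infty$, which we do not need.

Let $\mathcal S=\{\theta\in\Theta:\nabla l(\theta)=0\}$, and let $\pi(t,\theta)$ be the flow of $d\theta/dt=\nabla l(\theta)$. The chain-recurrent set $\mathcal R$ consists of the points $\theta\in\Theta$ with the following property. For all $\epsilon,t>0$, there are $n\geq1$, points $\vartheta_1,\dots,\vartheta_n\in\Theta$ and times $t_1,\dots,t_n\geq t$ such that
\begin{gather*}
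\|\vartheta_1-\theta\|\leq\epsilon,\qquad\|\pi(t_n,\vartheta_n)-\theta\|\leq\epsilon,\\
\|\vartheta_{k+1}-\pi(t_k,\vartheta_k)\|\leq\epsilon\quad(1\leq k<n).
\end{gather*}
For a compact set $Q\subset\Theta$, let $\Lambda_Q$ be the event that $\theta_n\in Q$ for all sufficiently large $n$.

\begin{theorem}[Tadi\'c and Doucet \cite{td}]\label{t:main}
Let Assumptions \ref{a1} -- \ref{a4} hold, and let $Q\subset\Theta$ be compact. The inequalities below hold almost surely on $\Lambda_Q$. The function $\psi_Q$ and the constants in them depend only on $Q$, $l$, $p_\theta$, $q_\theta$, and not on $N$.

(i) There is a non-decreasing $\psi_Q:[0,\infty)\to[0,\infty)$ with $\lim_{t\to0}\psi_Q(t)=\psi_Q(0)=0$ such that
\[
\limsup_{n\to\infty}d(\theta_n,\mathcal R)\leq\psi_Q(1/N).
\]

(ii) Under Assumption \ref{a5}, with $q=(p-d)/(p-1)$, there is $L_{1,Q}\in[1,\infty)$ such that
\begin{gather*}
\limsup_{n\to\infty}\|\nabla l(\theta_n)\|\leq L_{1,Q}N^{-q/2},\\
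\limsup_{n\to\infty}l(\theta_n)-\liminf_{n\to\infty}l(\theta_n)\leq L_{1,Q}N^{-q}.
\end{gather*}

(iii) Under Assumption \ref{a6}, there are $r_Q\in(0,1)$ and $L_{2,Q}\in[1,\infty)$ such that
\begin{gather*}
\limsup_{n\to\infty}d(\theta_n,\mathcal S)\leq L_{2,Q}N^{-r_Q},\\
\limsup_{n\to\infty}\|\nabla l(\theta_n)\|\leq L_{2,Q}N^{-1/2},\\
\limsup_{n\to\infty}d(l(\theta_n),l(\mathcal S))\leq L_{2,Q}N^{-1}.
\end{gather*}
\end{theorem}

\begin{remark}
A bound on the distance to $\mathcal R$, $\mathcal S$ or $l(\mathcal S)$ presupposes that this set is non-empty. The convention is implicit in \cite{td}, and Section~\ref{s:ex} shows that it is necessary. If one of these sets is empty, our proof shows that $\Lambda_Q$ is a null event for all large $N$.
\end{remark}

\subsection{Outline of Proof of Convergence Results}

\emph{Step 1:} The backward recursion for log-likelihoods contracts oscillations, even when the kernel is slightly complex (Lemma~\ref{l:contr}). Hence the predictive log-likelihood forgets old observations, and its mean converges to a holomorphic function of the log-kernel. This gives all the regularity of $l$ (Lemmas~\ref{l:forget}, \ref{l:rate}).

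\emph{Step 2:} Replacing a distribution by a sample of size $N$ changes the mean predictive log-likelihood $m$ steps later by $O(\rho^m/N)$, where $\rho<1$. By Cauchy's inequalities, the same is true of the score (Lemma~\ref{l:score}).

\emph{Step 3:} One step of the algorithm is an exact filtering step followed by sampling. Summing the sampling errors over a window shows that $H_n$ is $\nabla l(\theta_n)$ plus a noise which averages out and a bias of order $1/N$ (Lemmas~\ref{l:alg}, \ref{l:noise}).

\emph{Step 4:} The estimates therefore follow a curve which solves the gradient equation up to an error of order $1/N$. The theorem is read off from the limit set of this curve (Lemmas~\ref{l:chain} -- \ref{l:size}).

\section{Example}\label{s:ex}

Take $\X=\Y=\{0,1\}$ with counting measures, and $\Theta=\mathbb{R}$. Let $p_\theta(1|x)=\sigma(\theta)=1/(1+e^{-\theta})$, and let $q_\theta(y|x)$ be $2/3$ if $y=x$ and $1/3$ otherwise. Suppose that the true states and observations are i.i.d.\ in time, with $Y_n=1$ having probability $b$. Then Assumptions \ref{a2} -- \ref{a6} hold and
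\[
l(\theta)=b\log\frac{1+\sigma(\theta)}3+(1-b)\log\frac{2-\sigma(\theta)}3.
\]
For $b\in(1/3,2/3)$, the only stationary point is the maximizer $\sigma^{-1}(3b-1)$, and Theorem~\ref{t:main} bounds the asymptotic distance to it. For $b=1$, we have $l'>0$ everywhere, so $\mathcal S=\mathcal R=\emptyset$. If $N=1$, however, (\ref{e:H}) gives $H_n=0$, and $\theta_n$ stays in a compact set. Thus no finite bound on $d(\theta_n,\emptyset)=\infty$ can be claimed for every $N$.

\section{Results Related to Log-Likelihood Rate}\label{s:rate}

From now on, Assumptions \ref{a1} -- \ref{a4} are in force. We fix a non-empty compact set $Q\subset\Theta$, a point $x_*\in\X$, and $s>0$ such that
\[
Q'=\{\theta\in\mathbb{R}^d:d(\theta,Q)\leq s\}\subset\Theta.
\]
The letter $C$ denotes finite constants which depend only on $Q'$, $p_\theta$, $q_\theta$ and may change from line to line. $\B(\mathcal Z)$ is the Banach algebra of bounded complex Borel functions on $\mathcal Z$, with the supremum norm. For a scalar or vector function $u$ on $\X$, we write
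\[
\osc u=\sup_{x,x'}\|u(x)-u(x')\|,\qquad\xi(u)=\int u\,d\xi.
\]
The measure $\mu$ is finite by Assumption~\ref{a3}.

Let $\mathcal D=\{u\in\B(\X):\osc\im u<1\}$, which is open and convex. For a finite non-zero positive measure $\xi$ and $u\in\mathcal D$, put
\[
F_\xi(u)=u(x_*)+\Log\xi\big(e^{u-u(x_*)}\big),\quad
\xi_u(v)=\frac{\xi(e^uv)}{\xi(e^u)},
\]
where $\Log$ is the principal branch. The real part of $e^{u-u(x_*)}$ is bounded below by a positive number. So $F_\xi$ is a holomorphic branch of $\log\xi(e^u)$, with derivative $DF_\xi(u)v=\xi_u(v)$, and $F_\xi(u+c)=F_\xi(u)+c$ for constants $c$. Since a sector of angle less than $\pi$ is convex,
\begin{align}\label{e:sector}
\inf\im u\leq\im F_\xi(u)\leq\sup\im u.
\end{align}

\begin{lemma}\label{l:F}
For $u,u'\in\mathcal D$, $v\in\B(\X)$ and $x\in\X$,
\begin{gather}
|\xi_u(v)-\xi_{\re u}(v)|\leq2\osc(\im u)\osc v,\label{e:tilt}\\
|F_\xi(u')-F_\xi(u)-(u'-u)(x)|\leq3\osc(u'-u).\label{e:incr}
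\end{gather}
\end{lemma}

\begin{proof}
Put $f=e^{i\im u}$ and $c=\xi_{\re u}(f)$. The density of $\xi_u$ with respect to the probability measure $\xi_{\re u}$ is $f/c$. As $|f-c|\leq\osc\im u$ and $|c|\geq\cos1>1/2$, this density is within $2\osc\im u$ of one. Both measures have total mass one, so we may replace $v$ by $v-v(x_*)$, and (\ref{e:tilt}) follows. Consequently $|\xi_u(v)-v(x)|\leq3\osc v$ throughout $\mathcal D$. Taking $v=u'-u$ and integrating along the segment from $u$ to $u'$ gives (\ref{e:incr}).
\end{proof}

Let $\varphi_\theta(y,x,x')=\log r_\theta(x'|y,x)$. Define
\begin{gather*}
B=1+\sup_{\theta\in Q'}\|\varphi_\theta\|,\qquad\kappa=e^{-2B},\\
\rho=1-\kappa/2,\qquad a=\kappa/16,\qquad\delta=\kappa a/4,\\
\U=\{\varphi\in\B(\Y\times\X^2):\|\re\varphi\|<B,\ \|\im\varphi\|<\delta\}.
\end{gather*}
For $\varphi\in\U$ and $y\in\Y$, we consider the map
\[
(T_yu)(x)=F_\mu\big(\varphi(y,x,\cdot)+u\big)
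\]
on the convex set $\mathcal C=\{u\in\B(\X):\osc\im u\leq a\}$. It is well defined because the imaginary part of $\varphi(y,x,\cdot)+u$ has oscillation at most $2\delta+a\leq2a<1$.

\begin{lemma}\label{l:contr}
$T_y$ maps $\mathcal C$ into itself, and for $u,u'\in\mathcal C$,
\[
\osc(T_yu'-T_yu)\leq\rho\osc(u'-u).
\]
\end{lemma}

\begin{proof}
The derivative of $(T_yu)(x)$ in a direction $v$ is $\mu_{\varphi(y,x,\cdot)+u}(v)$. By (\ref{e:tilt}), it is within $4a\osc v$ of $\mu_{\re\varphi(y,x,\cdot)+\re u}(v)$. The probability measures $\mu_{\re\varphi(y,x,\cdot)+\re u}$, $x\in\X$, all dominate $\kappa\mu_{\re u}$. Their integrals of $v$ therefore differ by at most $(1-\kappa)\osc v$. So the derivative has oscillation in $x$ at most
\[
(1-\kappa+8a)\osc v=\rho\osc v.
\]
Integration along a segment proves the inequality. We apply it to $u$ and $\re u$, and note that $\|\im T_y(\re u)\|\leq\delta$ by (\ref{e:sector}). This gives $\osc\im T_yu\leq\rho a+2\delta=a$.
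\end{proof}

For a string $y_{0:m}$ of observations, define
\[
u^{y_{0:m}}=T_{y_0}\cdots T_{y_m}0,\qquad\Delta^{y_{0:m}}=u^{y_{0:m}}-u^{y_{0:m-1}},
\]
with $u^{\emptyset}=0$ for the empty string. Let $\V=\{v\in\B(\X):\|v\|<1/4\}$. For a probability measure $\xi$ and $(\varphi,v)\in\U\times\V$, define
\[
J_\xi^{y_{0:m}}(\varphi,v)=F_\xi(v+u^{y_{0:m}})-F_\xi(v+u^{y_{0:m-1}}).
\]
These objects are compositions of bounded linear maps, $\exp$ and $\Log$. Hence they are holomorphic in $(\varphi,v)$, and they are Borel in the observations. When $\varphi=\varphi_\theta$, the function
\[
g_\theta^{y_{0:m}}(x)=\exp u^{y_{0:m}}(x)
\]
is the likelihood of $y_{0:m}$ under model $\theta$, given the initial state $x$. Thus $J_\xi^{y_{0:m}}(\varphi_\theta,0)$ is the predictive log-likelihood of $y_m$ when the initial law is $\xi$.

\begin{lemma}\label{l:forget}
For $(\varphi,v)\in\U\times\V$, all $\xi$ and $y_{0:m}$, and $0\leq k\leq m$,
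\begin{gather}
\osc\Delta^{y_{0:m}}\leq C\rho^m,\qquad\osc u^{y_{0:m}}\leq C,\label{e:osc}\\
\big|J_\xi^{y_{0:m}}(\varphi,v)-\Delta^{y_{m-k:m}}(x_*)\big|\leq C\rho^k.\label{e:forget}
\end{gather}
Moreover, $\|\Delta^{y_{0:m}}\|\leq C$ and $|J_\xi^{y_{0:m}}(\varphi,v)|\leq C$.
\end{lemma}

\begin{proof}
By (\ref{e:incr}), $\|T_y0\|\leq|\log\mu(\X)|+7\|\varphi\|\leq C$. Lemma~\ref{l:contr} gives $\osc\Delta^{y_{0:m}}\leq\rho^m\osc T_{y_m}0$, and summing over $m$ completes (\ref{e:osc}). Two more applications of (\ref{e:incr}) give
\begin{gather*}
\big|J_\xi^{y_{0:m}}(\varphi,v)-\Delta^{y_{0:m}}(x_*)\big|\leq3\osc\Delta^{y_{0:m}},\\
\big\|\Delta^{y_{0:m}}-\Delta^{y_{1:m}}\big\|\leq3\osc\Delta^{y_{1:m}}\quad(m\geq1).
\end{gather*}
For the second, we used $\Delta^{y_{0:m}}=T_{y_0}u^{y_{1:m}}-T_{y_0}u^{y_{1:m-1}}$. Deleting the oldest observations one at a time and summing the geometric series, we obtain (\ref{e:forget}). Deleting all but $y_m$ gives the last assertion, since $\Delta^{y_m}=T_{y_m}0$.
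\end{proof}

We write $C^{k,1}$ for the class of $k$ times differentiable maps whose $k$-th derivative is locally Lipschitz. Such a derivative is Lipschitz on every compact set.

\begin{lemma}\label{l:rate}
(i) There is a holomorphic function $\mathcal L$ on $\U$ such that, uniformly in $x$, $y$, $\xi$ and $(\varphi,v)\in\U\times\V$,
\[
\lim_{m\to\infty}E_{x,y}J_\xi^{Y_{0:m}}(\varphi,v)=\mathcal L(\varphi).
\]

(ii) The rate $l(\theta)$ exists and equals $\mathcal L(\varphi_\theta)$ whenever $\varphi_\theta\in\U$.

(iii) The maps $\theta\mapsto\varphi_\theta\in\B(\Y\times\X^2)$ and $l$ are $C^{1,1}$ on $\Theta$. They are $C^{p-1,1}$ under Assumption~\ref{a5}, and real-analytic under Assumption~\ref{a6}.
\end{lemma}

\begin{proof}
(i) Let $\mathcal L_k(\varphi)$ be the mean of $\Delta^{Y_{0:k}}(x_*)$ when $(X_0,Y_0)$ has law $P^\infty(dx)P_Y(x,dy)$. This is a bounded holomorphic function of $\varphi$. For $m>k$, (\ref{e:forget}), the Markov property and Assumption~\ref{a2} give
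\[
\big|E_{x,y}J_\xi^{Y_{0:m}}(\varphi,v)-\mathcal L_k(\varphi)\big|\leq C\rho^k+CK_0\rho_0^{m-k}.
\]
Letting $m\to\infty$ shows that $|\mathcal L_k-\mathcal L_{k'}|\leq C(\rho^k+\rho^{k'})$. So $\mathcal L_k$ converges uniformly to a holomorphic function $\mathcal L$. The same inequality with $k=\lfloor m/2\rfloor$ proves (i).

(ii) With $\xi(dx')=\int p_\theta(x'|x)\lambda(dx)\,\mu(dx')$, we have
\[
\log q_\theta^n(Y_{1:n}|\lambda)=\sum_{k=1}^nJ_\xi^{Y_{1:k}}(\varphi_\theta,0).
\]
By (i), the mean of the $k$-th term tends to $\mathcal L(\varphi_\theta)$.

(iii) The bounds in the assumptions are uniform in $(y,x,x')$. So Taylor's formula, applied on closed balls in $\Theta$, shows that $\theta\mapsto p_\theta$ and $\theta\mapsto q_\theta$ are $C^{1,1}$ as maps into $\B(\Y\times\X^2)$, and $C^{p-1,1}$ under Assumption~\ref{a5}. Under Assumption~\ref{a6}, Cauchy's inequalities show that their Taylor series converge locally in the supremum norm. Each of the three regularity classes is preserved under composition with a holomorphic map. Composing with $\Log$, which Assumption~\ref{a3} permits, gives the claim for $\varphi_\theta$. Composing further with $\mathcal L$ gives it for $l$ near $Q'$. As $Q$ is arbitrary, it holds on $\Theta$.
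\end{proof}

\section{Results Related to Sequential Monte Carlo Approximations}\label{s:smc}

For a probability measure $\xi$, a bounded Borel function $w:\X\to\mathbb{R}^d$ and a string $\by$, define
\begin{gather*}
S_\theta^{\by}(\xi,w)=\frac{\xi(g_\theta^{\by}w+\nabla g_\theta^{\by})}{\xi(g_\theta^{\by})},\\
G_\theta^{y_{0:m}}(\xi,w)=S_\theta^{y_{0:m}}(\xi,w)-S_\theta^{y_{0:m-1}}(\xi,w),
\end{gather*}
where $g_\theta^\emptyset=1$. Thus $G$ is the exact predictive score of $y_m$, started from the law $\xi$ and the initial score $w$. It does not change when a constant vector is added to $w$. By the chain rule, its $i$-th component is the directional derivative
\begin{align}\label{e:GDJ}
DJ_\xi^{y_{0:m}}(\varphi_\theta,0)\,[\partial_i\varphi_\theta,\,w^{(i)}],
\end{align}
where $w^{(i)}$ is the $i$-th component of $w$. Put
\[
\omega=1+\frac2\kappa\sup_{\theta\in Q',\,y,\,x,\,x'}\|\nabla\varphi_\theta(y,x,x')\|.
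\]

\begin{lemma}\label{l:score}
The following hold uniformly over $\theta,\theta'\in Q'$, all $\xi$ and $y_{0:m}$, and all $w$ with $\osc w\leq\omega$.

(i) $\|G_\theta^{y_{0:m}}(\xi,w)\|\leq C$ and
\[
\|G_\theta^{y_{0:m}}(\xi,w)-G_{\theta'}^{y_{0:m}}(\xi,w)\|\leq C\|\theta-\theta'\|.
\]

(ii) $E_{x,y}G_\theta^{Y_{0:m}}(\xi,w)\to\nabla l(\theta)$ as $m\to\infty$, uniformly also in $(x,y)$.

(iii) If $\xi^N$ is the empirical measure of $N$ independent draws from $\xi$, then
\[
\|EG_\theta^{y_{0:m}}(\xi^N,w)-G_\theta^{y_{0:m}}(\xi,w)\|\leq C\rho^m/N.
\]
\end{lemma}

\begin{proof}
After subtracting $w(x_*)$ from $w$, the direction in (\ref{e:GDJ}) has norm at most $C$. The real functions $\varphi$ with $\|\varphi\|\leq B-1$ form a convex set which contains $\varphi_\theta$ for $\theta\in Q'$. For each of them, $\U\times\V$ contains the open ball of radius $\delta$ about $(\varphi,0)$. By Cauchy's inequalities, a bound for a holomorphic function on $\U\times\V$ therefore bounds its first two derivatives at these points, up to a factor $C$.

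Apply this to $J_\xi^{y_{0:m}}$, which is bounded by Lemma~\ref{l:forget}. Since $\varphi_\theta$ and $\partial_i\varphi_\theta$ are Lipschitz on $Q'$, we get (i). Apply it to $E_{x,y}J_\xi^{Y_{0:m}}-\mathcal L$, which tends to zero uniformly. Since $\partial_il(\theta)=D\mathcal L(\varphi_\theta)[\partial_i\varphi_\theta]$, we get (ii). In the same way, (iii) follows once we show that
\begin{align}\label{e:biasJ}
\big|EJ_{\xi^N}^{y_{0:m}}-J_\xi^{y_{0:m}}\big|\leq C\rho^m/N\quad\text{on }\U\times\V.
\end{align}

Let $C_1$ be the bound on $\osc u^{y_{0:m}}$ in (\ref{e:osc}). On the set $\mathcal D_1=\{u\in\mathcal D:\osc u<C_1+1\}$, consider the holomorphic function
\[
b(u)=EF_{\xi^N}(u)-F_\xi(u).
\]
The function $f=e^{u-u(x_*)}$ satisfies $|f|\leq C$ and $\re f\geq1/C$. On the half-plane $\re z\geq1/C$, the second derivative of $\Log z$ is bounded. Expand $\Log\xi^N(f)$ about $\xi(f)$. The linear term has mean zero, so
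\[
|b(u)|\leq C\,E|\xi^N(f)-\xi(f)|^2\leq C/N.
\]

The left side of (\ref{e:biasJ}) is $|b(v+u^{y_{0:m}})-b(v+u^{y_{0:m-1}})|$. Every $u$ on the segment between these two arguments satisfies $\osc\im u\leq1/2+a<3/4$ and $\osc u\leq C_1+1/2$. So $\mathcal D_1$ contains the ball of radius $1/8$ about $u$, and Cauchy's inequality gives $\|Db(u)\|\leq C/N$. Also, $Db(u)$ vanishes on constants, because $b(u+c)=b(u)$. The left side of (\ref{e:biasJ}) is therefore at most $(C/N)\osc\Delta^{y_{0:m}}$, and (\ref{e:osc}) finishes the proof.
\end{proof}

We turn to the algorithm. Let $\xi_n$ be the empirical measure of $\hat X_{n,1},\dots,\hat X_{n,N}$. Note that $\theta_n$, $\bar\xi_{n+1}$ and the function $w_{n+1}$ are determined by $\F_n$.

\begin{lemma}\label{l:alg}
For $1\leq k\leq n$,
\begin{gather}
H_n=G_{\theta_n}^{Y_{n+1}}(\xi_{n+1},w_{n+1}),\label{e:HG}\\
G_{\theta_k}^{Y_{k:n+1}}(\xi_k,w_k)=G_{\theta_k}^{Y_{k+1:n+1}}(\bar\xi_{k+1},w_{k+1}).\label{e:step}
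\end{gather}
If $\theta_k\in Q'$, then
\begin{align}\label{e:wbound}
\osc w_{k+1}\leq(1-\kappa)\osc w_k+\kappa(\omega-1).
\end{align}
\end{lemma}

\begin{proof}
As $g_\theta^y(x)=q_\theta(y|x)$, (\ref{e:HG}) is just (\ref{e:H}). For (\ref{e:step}), we drop the subscript $\theta_k$, take $j\geq k$, and write $g=g^{Y_{k:j}}$, $g'=g^{Y_{k+1:j}}$ and $c=\xi_k(q(Y_k|\cdot))$. Then
\[
g(x)=\int r(x'|Y_k,x)g'(x')\mu(dx').
\]
This identity and its gradient, together with (\ref{e:sample}) and (\ref{e:w}), give
\begin{gather*}
\xi_k(g)=c\,\bar\xi_{k+1}(g'),\\
\xi_k(gw_k+\nabla g)=c\,\bar\xi_{k+1}(g'w_{k+1}+\nabla g').
\end{gather*}
Hence $S^{Y_{k:j}}(\xi_k,w_k)=S^{Y_{k+1:j}}(\bar\xi_{k+1},w_{k+1})$. Subtracting the case $j=n$ from the case $j=n+1$ proves (\ref{e:step}).

By (\ref{e:w}), $w_{k+1}(x)$ is a convex combination of the $N$ vectors
\[
w_k(\hat X_{k,j})+\nabla\varphi_{\theta_k}(Y_k,\hat X_{k,j},x),
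\]
with every coefficient at least $\kappa/N$. So the first terms contribute at most $(1-\kappa)\osc w_k$ to its oscillation. The second terms contribute at most $\kappa(\omega-1)$.
\end{proof}

\begin{lemma}\label{l:noise}
There is a constant $M\geq1$, depending only on $Q'$, $p_\theta$, $q_\theta$, such that almost surely on $\Lambda_Q$,
\[
H_n=\nabla l(\theta_n)+\zeta_n+\eta_n,
\]
where $\sum_n\alpha_n\zeta_n$ converges and $\limsup_n\|\eta_n\|\leq M/N$.
\end{lemma}

\begin{proof}
Fix $m\geq1$ so large that the error in Lemma~\ref{l:score}(ii) is at most $1/N$. For $n\geq m$, write $j=n+1-m$ and
\begin{gather*}
\sigma_n=\alpha_j+\dots+\alpha_n,\\
\mathcal E_n=\{\theta_j\in Q,\ \osc w_j\leq\omega\}\in\F_j.
\end{gather*}
Then $\sigma_n\to0$. Each $w_k$ is bounded, so (\ref{e:wbound}) gives $\limsup_k\osc w_k\leq\omega-1$ on $\Lambda_Q$. Hence, on $\Lambda_Q$, the event $\mathcal E_n$ occurs for all large $n$.

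If $\theta_k\in Q'$ and $\osc w_k\leq\omega$, then $\osc w_{k+1}\leq\omega$ by (\ref{e:wbound}), and $\|H_k\|\leq C$ by (\ref{e:HG}) and Lemma~\ref{l:score}(i). Choose a deterministic $n_0\geq m$ such that $C\sigma_n\leq s$ for $n\geq n_0$, and consider only such $n$. Induction on $k$ shows that, on $\mathcal E_n$ and for $j\leq k\leq n$,
\begin{gather*}
\|\theta_k-\theta_j\|\leq C\sigma_n,\qquad\theta_k\in Q',\\
\osc w_{k+1}\leq\omega,\qquad\|H_k\|\leq C.
\end{gather*}
So Lemma~\ref{l:score} applies throughout the window.

Working on $\mathcal E_n$, put for $j\leq k\leq n$
\[
\Gamma_k=G_{\theta_k}^{Y_{k:n+1}}(\xi_k,w_k),\quad
\Gamma_k'=G_{\theta_k}^{Y_{k+1:n+1}}(\xi_{k+1},w_{k+1}).
\]
Since $\Gamma_n'=H_n$,
\[
H_n=\Gamma_j+\sum_{k=j}^n(\Gamma_k'-\Gamma_k)+\sum_{k=j}^{n-1}(\Gamma_{k+1}-\Gamma_k').
\]
We estimate the three parts in turn. By the Markov property and the choice of $m$,
\[
\|E(\Gamma_j|\F_j)-\nabla l(\theta_j)\|\leq1/N.
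\]
By (\ref{e:step}), $\Gamma_k'$ is obtained from $\Gamma_k$ by replacing $\bar\xi_{k+1}$ with $\xi_{k+1}$. Given $\F_k$ and all the observations, $\xi_{k+1}$ is the empirical measure of $N$ independent draws from $\bar\xi_{k+1}$, while the other arguments are fixed. Lemma~\ref{l:score}(iii) and the tower property give
\[
\|E(\Gamma_k'-\Gamma_k|\F_j)\|\leq C\rho^{n-k}/N.
\]
Finally, $\Gamma_{k+1}$ and $\Gamma_k'$ differ only in the parameter, so $\|\Gamma_{k+1}-\Gamma_k'\|\leq C\alpha_k$ by Lemma~\ref{l:score}(i). Altogether, on $\mathcal E_n$,
\begin{align}\label{e:cond}
\|E(H_n|\F_j)-\nabla l(\theta_j)\|\leq\frac MN+C\sigma_n,
\end{align}
where $M=1+C/(1-\rho)$ depends on neither $m$ nor $N$.

Define $\zeta_n=0$ for $n<n_0$, and otherwise
\[
\zeta_n=1_{\mathcal E_n}H_n-E(1_{\mathcal E_n}H_n|\F_{n+1-m}).
\]
These variables are uniformly bounded. Also, $\zeta_n$ is $\F_{n+1}$-measurable and has mean zero given $\F_{n+1-m}$. Along each residue class modulo $m$, the series $\sum_n\alpha_n\zeta_n$ is thus a martingale, bounded in $L^2$ by Assumption~\ref{a1}. So the whole series converges almost surely. Put $\eta_n=H_n-\nabla l(\theta_n)-\zeta_n$. On $\Lambda_Q$ and for large $n$, this equals $E(H_n|\F_j)-\nabla l(\theta_n)$. The bound on $\eta_n$ follows from (\ref{e:cond}), since $\|\theta_n-\theta_j\|\to0$ and $\nabla l$ is Lipschitz on $Q'$.
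\end{proof}

\section{Results Related to Perturbed Gradient Flows}\label{s:flow}

This section is deterministic, and from here on $C$ may also depend on $Q$ and $l$. Let $L>0$ be a Lipschitz constant of $\nabla l$ on $Q'$. For $\gamma>0$, a \emph{$\gamma$-curve} is a Lipschitz map $\vartheta:[0,\infty)\to Q'$ such that $d(\vartheta(t),Q)\to0$ as $t\to\infty$ and
\[
\|\dot\vartheta(t)-\nabla l(\vartheta(t))\|\leq\gamma\quad\text{for almost every }t.
\]
Its limit points as $t\to\infty$ form a non-empty compact subset of $Q$. Let $\Omega_\gamma$ be the union of these sets over all $\gamma$-curves. It increases with $\gamma$.

\begin{lemma}\label{l:chain}
If $\gamma_i\to0$, $z_i\in\Omega_{\gamma_i}$ and $z_i\to\theta$, then $\theta\in\mathcal R$.
\end{lemma}

\begin{proof}
Given $t>0$ and $\epsilon\in(0,s)$, choose $i$ with $\|z_i-\theta\|<\epsilon/2$ and $2t\gamma_ie^{2Lt}<\epsilon/2$. Let $\vartheta$ be a $\gamma_i$-curve with limit point $z_i$. There are times $\tau$ and $\tau'\geq\tau+t$ at which $\vartheta$ is within $\epsilon/2$ of $\theta$, with $\tau$ so late that $\vartheta$ afterwards stays within $s/2$ of $Q$. Cut $[\tau,\tau']$ into intervals of lengths $t_1,\dots,t_n\in[t,2t]$, and let $\vartheta_k$ be the value of $\vartheta$ at the start of the $k$-th interval. By Gronwall's inequality, the orbit of $\vartheta_k$ remains within $2t\gamma_ie^{2Lt}<\epsilon/2$ of the curve during that interval. In particular, it stays in $Q'$ and is defined throughout the interval. These $\vartheta_k$ and $t_k$ form the required chain.
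\end{proof}

Consider the compact set of near-critical values
\[
A_\gamma=\{l(\theta):\theta\in Q,\ \|\nabla l(\theta)\|\leq\gamma\},
\]
and let $|A_\gamma|$ be its Lebesgue measure.

\begin{lemma}\label{l:level}
Let $\vartheta$ be a $\gamma$-curve, and let $l_-$ and $l_+$ be the lower and upper limits of $l(\vartheta(t))$. Then $[l_-,l_+]\subseteq A_\gamma$, and every limit point $\theta$ of $\vartheta$ satisfies
\[
\|\nabla l(\theta)\|\leq\max\big\{4\gamma,\ 8\sqrt{L(l_+-l_-)}\big\}.
\]
\end{lemma}

\begin{proof}
Put $f(t)=l(\vartheta(t))$ and $b(t)=\|\nabla l(\vartheta(t))\|$. Almost everywhere,
\begin{align}\label{e:lyap}
\dot f\geq b(b-\gamma),\qquad|\dot b|\leq L(b+\gamma).
\end{align}
Let $c\notin A_\gamma$. By compactness, there is $\epsilon>0$ such that, for all large $t$, $|f(t)-c|\leq\epsilon$ implies $b(t)\geq\gamma+\epsilon$, and hence $\dot f\geq\epsilon^2$ almost everywhere at such times. So if $f$ is in $[c-\epsilon,c+\epsilon]$ at a late time, it leaves through the upper end and never returns. Thus $c$ is not a limit value of $f$. By continuity, every point of $[l_-,l_+]$ is a limit value, which proves the inclusion.

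Now suppose that $\beta=\|\nabla l(\theta)\|>4\gamma$. There are arbitrarily late times at which $|b-\beta|<\beta/4$. While $b\in[\beta/2,3\beta/2]$, (\ref{e:lyap}) gives $|\dot b|\leq2L\beta$ and $\dot f\geq\beta^2/8$. After each of those times, $b$ therefore stays in this range for a period $1/(8L)$, during which $f$ gains at least $\beta^2/(64L)$. Hence $\beta^2\leq64L(l_+-l_-)$.
\end{proof}

\begin{lemma}\label{l:size}
The following hold for all $\gamma>0$.

(i) Under Assumption~\ref{a5}, $|A_\gamma|\leq C\gamma^q$.

(ii) Under Assumption~\ref{a6}, $|A_\gamma|\leq C\gamma$. If $\mathcal S\neq\emptyset$, every point of $A_\gamma$ is within $C\gamma$ of $l(\mathcal S)$.
\end{lemma}

\begin{proof}
As $A_\gamma$ lies in the bounded set $l(Q)$, it suffices to treat small $\gamma$.

(i) We follow Yomdin \cite{yomdin}. Let $h=\gamma^{1/(p-1)}\leq s$, and cover $Q$ by at most $Ch^{-d}$ balls of radius $h$ centered in $Q$. On each ball, the Taylor polynomial $\Pi$ of $l$ of degree $p-1$ satisfies
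\[
|l-\Pi|\leq Ch^p,\qquad\|\nabla l-\nabla\Pi\|\leq Ch^{p-1}=C\gamma,
\]
because $l$ is $C^{p-1,1}$. By Fact~2 of Appendix~1, the values of $\Pi$ at the points of the ball where $\|\nabla l\|\leq\gamma$ lie in at most $C$ intervals of length $C\gamma h=Ch^p$. The same is then true of the values of $l$. So $|A_\gamma|\leq Ch^{p-d}=C\gamma^q$.

(ii) By Fact~3 and compactness, $\mathcal S\cap Q$ is covered by finitely many open sets $U_i$, containing points $z_i\in\mathcal S$, such that $|l-l(z_i)|\leq C\|\nabla l\|$ on $U_i$. On the rest of $Q$, $\|\nabla l\|$ is bounded away from zero. For small $\gamma$, the set $A_\gamma$ is therefore within $C\gamma$ of the finitely many values $l(z_i)$.
\end{proof}

\section{Proof of Main Results}\label{s:proof}

\begin{proof}[\rm\bf Proof of Theorem \ref{t:main}]
Put $\gamma=2M/N$, and fix an outcome in $\Lambda_Q$ for which the conclusion of Lemma~\ref{l:noise} holds. Let $\tau_n=\sum_{k<n}\alpha_k$, so that $\tau_n\to\infty$. Let $\vartheta$ be linear on each $[\tau_n,\tau_{n+1}]$, with
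\[
\vartheta(\tau_n)=\theta_n+\sum_{k\geq n}\alpha_k\zeta_k.
\]
Its slope on this interval is $\nabla l(\theta_n)+\eta_n$. The supremum of $\|\vartheta(t)-\theta_n\|$ over the interval tends to zero as $n\to\infty$. Hence, after an initial piece is discarded, $\vartheta$ is a $\gamma$-curve with the same limit points as $\{\theta_n\}_{n\geq0}$. It remains to bound the quantities in the theorem at these limit points.

(i) Suppose that $\mathcal R\neq\emptyset$. Set $\psi_Q(0)=0$ and, for $t>0$,
\[
\psi_Q(t)=\sup\{d(\theta,\mathcal R):\theta\in\Omega_{2Mt}\},
\]
with $\sup\emptyset=0$. This function is finite and non-decreasing. By Lemma~\ref{l:chain} and the compactness of $Q$, it tends to zero as $t\to0$. The required bound holds by the definition of $\psi_Q$.

(ii) Lemmas~\ref{l:level} and \ref{l:size}(i) give
\[
l_+-l_-\leq|A_\gamma|\leq CN^{-q}.
\]
As $q\leq1$, Lemma~\ref{l:level} then gives $\|\nabla l(\theta)\|\leq CN^{-q/2}$ at every limit point $\theta$.

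(iii) Lemmas~\ref{l:level} and \ref{l:size}(ii) give $l_+-l_-\leq C/N$. So every limit point $\theta$ satisfies $\|\nabla l(\theta)\|\leq CN^{-1/2}$. If $\mathcal S\neq\emptyset$, the same lemmas give $d(l(\theta),l(\mathcal S))\leq C/N$. Fact~4, applied to the analytic function $\|\nabla l\|^2$, provides $\beta>1$, depending only on $l$ and $Q$, such that
\[
d(\theta,\mathcal S)^\beta\leq C\|\nabla l(\theta)\|^2\leq C/N.
\]
We take $r_Q=1/\beta$.

Finally, if $\mathcal R$ is empty, Lemma~\ref{l:chain} shows that $\Omega_\gamma$ is empty for small $\gamma$. If $\mathcal S$ is empty, so is $A_\gamma$ for small $\gamma$. In either case there is no $\gamma$-curve for small $\gamma$, and $\Lambda_Q$ is null for large $N$.
\end{proof}

\section*{Appendix 1}

We state here the classical results quoted in the proof.

\emph{Fact 1 (holomorphic functions; see \cite{mujica}).} A function on an open subset of a complex Banach space is holomorphic if and only if it is locally bounded and holomorphic along every complex line. It is then analytic, and uniform limits of such functions are holomorphic. If $f$ is holomorphic and $|f|\leq c$ on the open ball of radius $r$ about $z$, then Cauchy's inequalities give
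\[
\|Df(z)\|\leq c/r,\qquad\|D^2f(z)\|\leq4c/r^2.
\]
By Cauchy's formula on complex lines and Fubini's theorem, the mean of a measurable, uniformly bounded family of holomorphic functions is holomorphic and can be differentiated under the expectation.

\emph{Fact 2 (Yomdin \cite{yomdin}; for this form, see \cite[Theorem 1.6]{bkk}).} Let $\Pi:\mathbb{R}^d\to\mathbb{R}$ be a polynomial of degree at most $k$, let $V$ be a ball of radius $h$, and let $\epsilon>0$. Then
\[
\{\Pi(z):z\in V,\ \|\nabla\Pi(z)\|\leq\epsilon\}
\]
is covered by at most $c(d,k)$ intervals of length $2\epsilon h$, where $c(d,k)$ depends only on $d$ and $k$.

\emph{Fact 3 ({\L}ojasiewicz gradient inequality; see \cite[Section 6]{bm}).} If $f$ is real-analytic near $z$, there are $c<\infty$ and $\beta\in(0,1)$ such that $|f-f(z)|^\beta\leq c\|\nabla f\|$ near $z$. In particular, $|f-f(z)|\leq c\|\nabla f\|$ on a possibly smaller neighborhood.

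\emph{Fact 4 ({\L}ojasiewicz distance inequality; see \cite[Theorem 6.4, Remark 6.5]{bm}).} Let $f$ be real-analytic on an open set $\Theta\subseteq\mathbb{R}^d$, with non-empty zero set $Z$. For every compact $Q\subset\Theta$, there are $c<\infty$ and $\beta>1$ such that $d(\theta,Z)^\beta\leq c|f(\theta)|$ for $\theta\in Q$.

\end{document}
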